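# A self-normalized critical temperature for the Ising model on scale-free graphs with infinite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a random graph whose degrees follow a power law with exponent $2<\tau<3$, the Ising model is ordered at every fixed temperature, and the transition of the finite graph has been located only heuristically. We locate it for simple rank-one graphs. In a corollary, following the self-normalization of Cerf and Gorny, we divide the Hamiltonian by the largest eigenvalue of the subgraph of high-degree vertices, and we prove that this brings the model to its critical point. The critical temperature is asymptotic to an explicit multiple of $n^{(3-\tau)/2}$. The total spin divided by $\sqrt n$ converges to a standard Gaussian law at and above this temperature, and to a mixture of two Gaussian laws below it. The transition has infinite order, and we compute the constant in its essential singularity.

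## 1. Introduction

In their article [1], Barabási and Albert drew attention to the power laws followed by the degrees of many large networks. The measured exponent $\tau$ often lies between 2 and 3, so that the degrees have a finite mean and an infinite variance. The Ising model is a basic test of what such a geometry does to a cooperative system. Dorogovtsev, Goltsev and Mendes [12] and Leone, Vázquez, Vespignani and Zecchina [15] found that its critical point is given by $\tanh\beta_c=1/\nu$, where $\nu$ is the mean forward degree. For $\tau<3$ we have $\nu=\infty$, and the infinite graph is always ordered. A graph with $n$ vertices should still become disordered at a high enough temperature. The usual prediction, which neglects correlations between the degrees $d_i$, is
$$T_c\approx\frac{d_1^2+\dots+d_n^2}{d_1+\dots+d_n}\asymp n^{(3-\tau)/(\tau-1)} .$$

Much is known rigorously when the variance is finite. The free energy was computed by Dembo and Montanari [9], and critical exponents by Dommers, Giardinà and van der Hofstad [10]. Critical limit laws for the total spin were obtained in [11] for the annealed model, and recently by Prodromidis and Sly [17] for quenched regular and Erdős–Rényi graphs. For $2<\tau<3$, it is known that $\beta_c=0$ in infinite volume [10]. To our knowledge, it has remained open where the finite graph orders, and whether it does so through a sharp transition. Our goal is to answer both questions.

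Let us first recall the construction of Cerf and Gorny [6]. They start from the Curie–Weiss model with a symmetric spin law $\rho$ and replace the inverse temperature by an estimator of its critical value. This gives the measure
$$\frac1{Z_n}\exp\Big(\frac12\,\frac{(x_1+\dots+x_n)^2}{x_1^2+\dots+x_n^2}\Big)\prod_{i=1}^n d\rho(x_i),$$
which they prove to be critical for a large class of laws $\rho$. The reason is that the entropy $I$ dominates the normalized energy $F$, with equality at a single point.

Given the moduli $|x_i|$, the signs in their model form an Ising model whose coupling matrix $(|x_ix_j|)$ has been *divided by its largest eigenvalue*. In this form, the recipe makes sense on a graph, once a matrix has been chosen. The rank-one matrix $(d_id_j/\sum_k d_k)$ gives back the prediction above. However, its entries exceed 1 among the hubs, so it does not describe a simple graph. The adjacency matrix fails too: its largest eigenvalue is at least that of the largest star, which turns out to be far above the critical temperature. We therefore use the largest eigenvalue $\widehat T_n$ of the subgraph induced by the vertices of degree at least $\sqrt n/\ln n$.

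Our main results (Theorems 1 and 2, and Corollary 4) state that $\widehat T_n$ is asymptotically the critical temperature, and that it has order $n^{(3-\tau)/2}$. At inverse temperature $t/\widehat T_n$, for a typical graph, the total spin $S_n$ satisfies
$$\frac{S_n}{\sqrt n}\ \xrightarrow[n\to\infty]{\mathcal L}\ \tfrac12\mathcal N(-a,1)+\tfrac12\mathcal N(a,1),$$
where $a=0$ if $t\le1$ and $a>0$ if $t>1$. Although the limiting model is of mean-field type, $a$ does not vanish like a power of $t-1$. Its logarithm is asymptotic to an explicit negative multiple of $(t-1)^{-1/2}$ (Theorem 3).

The closest earlier work concerns percolation. Bhamidi, Dhara and van der Hofstad [3] proved that, with retention probability $\lambda n^{-(3-\tau)/2}$, a component of size $\sqrt n$ appears in these graphs when $\lambda$ crosses a finite threshold. The scale and the role of the vertices of degree of order $\sqrt n$ come from their work. Essential singularities of the same kind are known for growing networks: see [4, 18] for percolation and [2] for a nonrigorous treatment of the Ising model.

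From [6] we take the idea of the normalization in Corollary 4. Like the proof in [6], ours compares an entropy with an energy. Here the inequality between entropy and energy reads
$$I(m)-F_\lambda(m)\ge\frac{1-\lambda\Lambda}2\int m^2+\frac1{12}\int m^4, \tag{1}$$
where $m$ is a magnetization profile and $\Lambda$ is the norm of an integral operator. It needs only a classical bound for a uniform sign, akin to the two-point case of the inequality of [6]. The difficulties lie elsewhere: the operator is not compact, and almost all the spins are invisible on the scale of the large deviations, although they carry the total spin.

We define the model in Section 2 and state the results in Section 3. Sections 4–7 contain the proofs. The Appendix collects some general tools.

## 2. The model

Let $\tau\in(2,3)$ and $\alpha=1/(\tau-1)\in(1/2,1)$. For each $n$ we are given weights $w_1\ge\dots\ge w_n>0$, with sum $\ell_n$. We assume that, for some positive constants $C_0,c_0,\bar w$:

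(a) $w_i\le C_0(n/i)^\alpha$ for all $i\le n$.

(b) $w_i(i/n)^\alpha\to c_0$ whenever $i\to\infty$ and $i/n\to0$.

(c) $\ell_n/n\to\bar w$.

The standard example is $w_i=c_0(n/i)^\alpha$. Independent positive weights with tail asymptotic to $(c_0/x)^{\tau-1}$ are covered too. Indeed, their order statistics, represented by partial sums of exponential variables, satisfy (a)–(c) almost surely with a random $C_0$.

Let $g:[0,\infty)\to[0,1]$ be continuous and nondecreasing, with $g(y)\le y$ and $g(y)\sim y$ as $y\to0$. Distinct vertices $i,j$ are joined independently with probability
$$p_{ij}=g(v_iv_j),\qquad v_i=w_i/\sqrt{\ell_n}.$$
We set $p_{ii}=0$. We write $A$ for the adjacency matrix, $d_i$ for the degrees and $\mathbb E$ for the expectation over the graph. "With high probability" refers to the graph, as $n\to\infty$.

The number of vertices of weight larger than $\sqrt{\ell_n}$ is asymptotic to
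$$N=(c_0^2/\bar w)^{(\tau-1)/2}\,n^{(3-\tau)/2}.$$
The hypotheses give $v_i\le C(N/i)^\alpha$ and $v_{\lceil xN\rceil}\to x^{-\alpha}$ for every $x>0$. Hence, for $R>0$ and $n$ large,
$$\sum_{i\le RN}v_i\le CR^{1-\alpha}N,\qquad\sum_{i>RN}v_i^2\le CR^{1-2\alpha}N,\qquad\sum_{i\le n}v_i^2\le CN^{2\alpha}. \tag{2}$$
Throughout, $C$ denotes constants independent of $n$.

Let $\beta\ge0$ and $\theta=\tanh\beta$. The Ising measure on $\{-1,1\}^n$, proportional to $\exp(\beta\sum_{i<j}A_{ij}\sigma_i\sigma_j)$, can be written
$$\mu_{n,\beta}(\sigma)=\frac1{2^nZ_n}\prod_{i<j}(1+\theta\sigma_i\sigma_j)^{A_{ij}}.$$
This defines $Z_n$. We denote by $\langle\cdot\rangle_\beta$ the corresponding average, and by $\mathbf E_0$ the average over independent uniform signs. Finally, $S_n=\sigma_1+\dots+\sigma_n$.

## 3. Convergence theorems

Let $K$ be the operator on $L^2(0,\infty)$ with kernel $\kappa(x,y)=g((xy)^{-\alpha})$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm. We set
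$$\Lambda=\int_0^\infty g(y^{-\alpha})\,\frac{dy}{\sqrt y},\qquad\lambda_c=\frac1\Lambda .$$
The three usual models give the following values.

| Model | $g(y)$ | $\Lambda$ |
|---|---|---|
| Chung–Lu | $\min(1,y)$ | $4/(3-\tau)$ |
| Norros–Reittu (simple) | $1-e^{-y}$ | $2\,\Gamma((3-\tau)/2)$ |
| Generalized random graph | $y/(1+y)$ | $\pi(\tau-1)/\sin(\pi(\tau-1)/2)$ |

The Cramér transform of a uniform sign is $\iota(y)=\sum_{k\ge1}y^{2k}/(2k(2k-1))$ on $[-1,1]$. On the set $\mathcal M=\{m\in L^2(0,\infty):|m|\le1\}$ we define
$$I(m)=\int_0^\infty\iota(m(x))\,dx,\qquad F_\lambda(m)=\frac\lambda2(m,Km),\qquad G_\lambda=I-F_\lambda .$$
Proposition 6 will show that the minimizers of $G_\lambda$ are $\pm m_\lambda$, where $m_\lambda=0$ for $\lambda\le\lambda_c$ and $m_\lambda>0$ for $\lambda>\lambda_c$. To a configuration we associate the profile $\sigma^N(x)=\sigma_{\lceil xN\rceil}$, extended by zero for $x>n/N$.

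**Theorem 1.** *Let $\lambda>0$ and $\beta=\lambda/N$. Then $N^{-1}\ln Z_n$ converges in probability to $-G_\lambda(m_\lambda)$, which is zero for $\lambda\le\lambda_c$ and positive for $\lambda>\lambda_c$. Moreover, for any integrable function $\psi$ with bounded support and any $\varepsilon>0$,*
$$\mu_{n,\beta}\Big(\big|\,|(\psi,\sigma^N)|-|(\psi,m_\lambda)|\,\big|\ge\varepsilon\Big)\longrightarrow0\quad\text{in probability}.$$

Thus the critical temperature is $\Lambda N$, which is of smaller order than $n^{(3-\tau)/(\tau-1)}$. Discarding the weights above $\sqrt{\ell_n}$ in the usual formula gives the right order, but with the constant $(\tau-1)/(3-\tau)$ in place of $\Lambda$.

The next theorem describes the total spin. Let $\Phi$ be the standard Gaussian distribution function, and let
$$a(\lambda)=\lambda\sqrt{\bar w}\int_0^\infty x^{-\alpha}m_\lambda(x)\,dx .$$

**Theorem 2.** *Let $\beta_n\ge0$ be a function of the graph such that $N\beta_n$ converges in probability to $\lambda\in[0,\infty)$. Then*
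$$\sup_{x\in\mathbb R}\Big|\mu_{n,\beta_n}\Big(\frac{S_n}{\sqrt n}\le x\Big)-\frac{\Phi(x-a(\lambda))+\Phi(x+a(\lambda))}2\Big|\longrightarrow0\quad\text{in probability}.$$

The function $\varrho(u)=\Lambda^{-1}e^{u/2}g(e^{-\alpha u})$ is a probability density on $\mathbb R$ with exponentially small tails. We denote its variance by $s^2$. For the generalized random graph, one finds $s=\Lambda$.

**Theorem 3.** *As $\varepsilon$ decreases to $0$,*
$$\ln a\big(\lambda_c(1+\varepsilon)\big)\sim-\frac{\tau-2}{\tau-1}\,\frac{\pi s}{\sqrt{8\varepsilon}} .$$

The following corollary is the automatic control of the temperature announced in the introduction. The control uses only the graph, and needs no knowledge of $\tau$, $g$ or the weights.

**Corollary 4.** *Let $\widehat T_n$ be the largest adjacency eigenvalue of the subgraph induced by the vertices of degree at least $\sqrt n/\ln n$. Then $\widehat T_n/N\to\Lambda$ in probability. Consequently, at inverse temperature $t/\widehat T_n$, the limit of $S_n/\sqrt n$ is Gaussian if and only if $t\le1$.*

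*Proof.* Let $A_k$ and $P_k$ be the restrictions of $A$ and $(p_{ij})$ to the indices at most $k$. Fix $R>0$. By Lemma B.1, with high probability the selected vertices include all $i\le RN$ and are among the $i\le N\ln^2n$. The matrices having nonnegative entries, $\widehat T_n$ then lies between $\|A_{RN}\|$ and $\|A_{N\ln^2n}\|$.

A closed walk of length four which uses each of its edges at least twice visits at most three vertices. Hence $\mathbb E\operatorname{tr}(A_k-P_k)^4\le Ck^3$, and $\|A_k-P_k\|=o(N)$ in probability for both values of $k$.

The kernel $p_{\lceil xN\rceil\lceil yN\rceil}$ converges to $\kappa$ in $L^2((0,R)^2)$. So $\|P_{RN}\|/N$ converges to the norm of $K$ restricted to $(0,R)$, which tends to $\Lambda$ as $R\to\infty$, by Lemma 5.

In $P_{N\ln^2n}$, the rows and columns of index at most $N/\ln^3n$ contribute $o(N)$ in Hilbert–Schmidt norm. For any $\eta>0$ and $n$ large, the other indices satisfy $v_i\le(1+\eta)(N/i)^\alpha$. Schur's test (Lemma A.3) with the function $x^{-1/2}$ bounds the norm of the kernel $g((1+\eta)^2(xy)^{-\alpha})$ by $(1+\eta)^{1/\alpha}\Lambda$. Thus $\limsup\|P_{N\ln^2n}\|/N\le\Lambda$. The last assertion follows from Theorem 2. ∎

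We do not describe the fine window around $\lambda_c$, and we do not treat $\tau=3$ or graphs with exactly prescribed degrees.

Let us explain the strategy. We call the vertices $i\le RN$ the *core*. They form a dense graph, on which $\beta=\lambda/N$ is a mean-field scaling, so their profile should concentrate on the minima of $I-F_\lambda$. We study these minima in Section 4. In Section 5 we average over the graph and control the other vertices by comparison with a self-normalized Curie–Weiss model. In Section 6 we study the minimizer near $\lambda_c$. Finally, a typical vertex feels a mean field of order $n^{-1/2}$, and we show in Section 7 that this shifts the central limit theorem by $\pm a(\lambda)$.

## 4. Minimum of $I-F_\lambda$

The isometry $f\mapsto e^{t/2}f(e^t)$ from $L^2(0,\infty)$ onto $L^2(\mathbb R)$ turns $K$ into the operator with kernel $\Lambda\varrho(t+t')$. Let $\xi$ be a random variable with density $\varrho$.

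**Lemma 5.** *The norm of $K$ is $\Lambda$.*

*Proof.* We work in the variable $t$. Schur's test with the constant function gives $\|K\|\le\Lambda$. The Rayleigh quotient of the indicator of $[-L,L]$ is $\Lambda\,E(1-|\xi|/2L)_+$, which tends to $\Lambda$ as $L\to\infty$. ∎

Since $\iota(y)\ge y^2/2+y^4/12$, inequality (1) follows.

For $\delta>0$, let $\Lambda(\delta)$ be the norm of $K$ restricted to $(\delta,\infty)$. As $\kappa(x,y)\le(xy)^{-\alpha}$, this restriction is Hilbert–Schmidt, and $\Lambda(\delta)\le\delta^{1-2\alpha}/(2\alpha-1)$. If $m\in\mathcal M$ and $m'=m\mathbf 1_{(\delta,\infty)}$, then $\|m-m'\|\le\sqrt\delta$. Therefore
$$|(m,Km)-(m',Km')|\le2\Lambda\sqrt\delta\,\|m\|, \tag{3}$$
and consequently
$$2G_\lambda(m)\ge\big(1-\lambda\Lambda(\delta)\big)\|m\|^2-2\lambda\Lambda\sqrt\delta\,\|m\|. \tag{4}$$

**Proposition 6.** *Let $\lambda\ge0$. The sublevel sets of $G_\lambda$ are weakly compact. The minimizers of $G_\lambda$ are $\pm m_\lambda$ for a unique $m_\lambda\ge0$, which satisfies*
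$$m_\lambda=\tanh(\lambda Km_\lambda)$$
*and is weakly continuous in $\lambda$. If $\lambda\le\lambda_c$, then $m_\lambda=0$. If $\lambda>\lambda_c$, then $G_\lambda(m_\lambda)<0$ and $m_\lambda$ is positive, continuous and nonincreasing.*

*Proof.* Taking $\delta$ large in (4) shows that the sublevel sets are bounded, locally uniformly in $\lambda$. Taking $\delta$ small in (3) shows that, on bounded subsets of $\mathcal M$, $F_\lambda$ is a uniform limit of quadratic forms of compact operators. It is therefore weakly continuous there. The functional $I$ is convex and lower semicontinuous, hence weakly lower semicontinuous. So the sublevel sets are weakly compact and minimizers exist.

For $\lambda\le\lambda_c$, inequality (1) shows that $0$ is the only minimizer. For $\lambda>\lambda_c$, Lemma 5 gives a bounded $f\in L^2$ with $\lambda(f,Kf)>\|f\|^2$, and then $G_\lambda(tf)<0$ for small $t>0$.

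Since $\kappa>0$, we have $G_\lambda(|m|)<G_\lambda(m)$ unless $m$ has a constant sign. For nonnegative profiles, we use the change of variable $m=\sqrt r$, a classical device for sublinear equations [5]. The function $\iota(\sqrt r)$ is strictly convex, and $(r,r')\mapsto\sqrt{rr'}$ is concave. Thus $r\mapsto G_\lambda(\sqrt r)$ is strictly convex, and the nonnegative minimizer is unique.

Write $m=m_\lambda$, $h=\lambda Km$ and $\tilde m=\tanh h\in\mathcal M$. By minimality and the convexity of $I$, for $t\in(0,1)$,
$$0\le G_\lambda(m+t(\tilde m-m))-G_\lambda(m)\le t\int\Big([\iota(\tilde m)-h\tilde m]-[\iota(m)-hm]\Big)+O(t^2).$$
The function $y\mapsto\iota(y)-hy$ has its unique minimum at $\tanh h$. Hence $m=\tilde m$ almost everywhere. If $m\ne0$, then $h$ is positive, continuous and nonincreasing, and so is $m$.

Finally, let $\lambda_k\to\lambda$. The sequence $m_{\lambda_k}$ is bounded, and any weak limit $m$ is nonnegative and satisfies
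$$G_\lambda(m)\le\liminf_k G_{\lambda_k}(m_{\lambda_k})\le\lim_k G_{\lambda_k}(m_\lambda)=G_\lambda(m_\lambda).$$
Thus $m=m_\lambda$. ∎

If $\psi$ is integrable, then $m\mapsto(\psi,m)$ is weakly continuous on $\mathcal M$. Indeed, $|m|\le1$, and $\psi$ can be approximated in $L^1$ by functions of $L^2$.

## 5. Proof of Theorem 1 with a variant of Varadhan's lemma

In this section $\beta=\lambda/N$, so that $N\theta\to\lambda$. We set
$$H=\theta\sum_{i<j\le n}p_{ij}\sigma_i\sigma_j,\qquad H_R=\theta\sum_{i<j\le RN}p_{ij}\sigma_i\sigma_j .$$
For a deterministic set $B$ of configurations, let $Z_n(B)=Z_n\,\mu_{n,\beta}(B)$. The edges being independent,
$$\mathbb E\,Z_n(B)=\mathbf E_0\Big[\mathbf 1_B\prod_{i<j}(1+\theta p_{ij}\sigma_i\sigma_j)\Big]\le\mathbf E_0\big[\mathbf 1_Be^H\big]. \tag{5}$$

### 5.1. Around Varadhan's lemma

We first show that the vertices outside the core are negligible at speed $N$.

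**Lemma 7.** *For every $t>0$,*
$$\limsup_{R\to\infty}\limsup_{n\to\infty}\frac1N\ln\mathbf E_0\,e^{t(H-H_R)}\le0 .$$

*Proof.* Let $0<\delta<R$. The difference $H-H_R$ is a sum over the pairs $i<j$ with $j>RN$. We split it as $H'+H''$, according to whether $i\le\delta N$ or $i>\delta N$.

For $H'$, we integrate first over the spins $\sigma_j$ with $j>RN$. Since $\cosh y\le e^{y^2/2}$,
$$\mathbf E_0\,e^{2tH'}\le\exp\Big(2t^2\theta^2\sum_j\Big(\sum_{i\le\delta N}p_{ij}\Big)^2\Big).$$
We have $p_{\lceil xN\rceil\lceil yN\rceil}\le\min(1,C(xy)^{-\alpha})$. By Schur's test with $x^{-1/2}$, the right-hand side is the kernel of a bounded operator $K'$. The sum over $j$ is at most $N^3\|K'\mathbf 1_{(0,\delta)}\|^2\le CN^3\delta$. Thus $\mathbf E_0\,e^{2tH'}\le\exp(Ct^2\delta N)$.

For $H''$, let $\eta\in(0,1)$. Put $z_i=0$ for $i\le\delta N$, $z_i=\eta v_i$ for $\delta N<i\le RN$, and $z_i=v_i/\eta$ for $i>RN$. Then $p_{ij}\le z_iz_j$ for every pair occurring in $H''$. Expanding the exponential shows that $\mathbf E_0\exp(\sum J_{ij}\sigma_i\sigma_j)$ is nondecreasing in the couplings $J_{ij}\ge0$. Therefore
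$$\mathbf E_0\,e^{2tH''}\le\mathbf E_0\exp\Big(t\theta\Big(\sum_iz_i\sigma_i\Big)^2\Big).$$
By (2),
$$\theta\sum_iz_i^2\le C\big(\eta^2\delta^{1-2\alpha}+\eta^{-2}R^{1-2\alpha}\big).$$
Given $\delta$, we choose $\eta$ small and then $R$ large, so that this is at most $1/(4t)$. Lemma A.4 gives $\mathbf E_0\,e^{2tH''}\le\sqrt2$.

By the Cauchy–Schwarz inequality, the double limit is at most $Ct^2\delta$, and $\delta$ is arbitrary. ∎

Let $\psi$ and $\varepsilon$ be as in Theorem 1. Write $\Delta(m)=\big|\,|(\psi,m)|-|(\psi,m_\lambda)|\,\big|$, and set
$$B=\{\sigma:\Delta(\sigma^N)\ge\varepsilon\},\qquad\mathcal B=\{m\in\mathcal M:\Delta(m)\ge\varepsilon/2\}.$$
We also allow $\varepsilon=0$, in which case $B$ and $\mathcal B$ are the whole spaces.

**Proposition 8.** *We have*
$$\limsup_{n\to\infty}\frac1N\ln\mathbb E\,Z_n(B)\le-\inf_{\mathcal B}G_\lambda .$$

*Proof.* Let $b>1$, and take $R$ such that $\psi$ vanishes outside $(0,R]$. We divide $(0,R]$ into $q$ equal intervals. Let $\bar\sigma\in\mathcal M$ vanish outside $(0,R]$ and be equal, on each interval $J$, to the mean of the spins $\sigma_i$ with $i/N\in J$.

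The kernel $p_{\lceil xN\rceil\lceil yN\rceil}$ converges to $\kappa$ in $L^1((0,R]^2)$. Moreover, $\kappa$ and $\psi$ are the $L^1$ limits of their averages over the grid as $q\to\infty$. Hence
$$H_R/N-F_\lambda(\bar\sigma)\qquad\text{and}\qquad(\psi,\sigma^N)-(\psi,\bar\sigma)$$
tend to zero uniformly in $\sigma$, when $n$ and then $q$ go to infinity. In particular, for $q$ and then $n$ large, $\sigma\in B$ implies $\bar\sigma\in\mathcal B$. If $\mathcal B$ is empty, there is nothing more to prove.

The profile $\bar\sigma$ takes at most $(RN+1)^q$ values. By Chernoff's bound, each value $m$ has probability at most $\exp(-NI(m)+O(q))$ under the uniform measure. Therefore
$$\limsup_{n\to\infty}\frac1N\ln\mathbf E_0\big[\mathbf 1_Be^{bH_R}\big]\le-\inf_{\mathcal B}G_{b\lambda}.$$
Let $b'$ be the exponent conjugate to $b$. By (5) and Hölder's inequality,
$$\mathbb E\,Z_n(B)\le\mathbf E_0\big[\mathbf 1_Be^{bH_R}\big]^{1/b}\,\mathbf E_0\big[e^{b'(H-H_R)}\big]^{1/b'} .$$
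Letting $R\to\infty$ and using Lemma 7, we obtain the upper bound $-b^{-1}\inf_{\mathcal B}G_{b\lambda}$. The infimum is a finite concave function of $b>0$, hence it is continuous. We let $b$ decrease to 1. ∎

### 5.2. Proof of Theorem 1

Expanding the product shows that $Z_n$ is the sum of $\theta^{|E|}$ over the edge sets $E$ of the graph in which all degrees are even. So deleting the edges that are not inside the core can only decrease $Z_n$.

Let $m_i=m_\lambda(i/N)$. Jensen's inequality, applied with the product measure of means $m_i$, gives
$$\ln Z_n\ge\sum_{i<j\le RN}A_{ij}\big(\beta m_im_j-\ln\cosh\beta\big)-\sum_{i\le RN}\iota(m_i).$$
The terms $\ln\cosh\beta$ contribute $O(1)$, and the variance of the right-hand side is $O(1)$. After division by $N$, this side converges in probability to $-G_\lambda(m_\lambda\mathbf 1_{(0,R]})$, which tends to $-G_\lambda(m_\lambda)$ as $R\to\infty$. Thus, for every $\eta>0$, with high probability,
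$$N^{-1}\ln Z_n\ge-G_\lambda(m_\lambda)-\eta. \tag{6}$$
Proposition 8 with $\varepsilon=0$ and Markov's inequality give the matching upper bound.

For $\varepsilon>0$, the set $\mathcal B$ is weakly closed and does not contain $\pm m_\lambda$. Proposition 6 implies $\inf_{\mathcal B}G_\lambda>G_\lambda(m_\lambda)$. By Proposition 8, Markov's inequality and (6), there is $c>0$ such that $Z_n(B)/Z_n\le e^{-cN}$ with high probability. ∎

## 6. Expansion near the critical point

This section proves Theorem 3 and is not needed for Theorem 2. The saturation of the spins of the largest hubs acts as an absorbing boundary, so we start by estimating the effect of such a boundary on the norm of $K$.

**Lemma 9.** *As $L\to\infty$,*
$$\frac{\Lambda(e^{-L})}\Lambda=1-\frac{\pi^2s^2}{8L^2}+o(L^{-2}).$$

*Proof.* The left-hand side is the norm of the kernel $\varrho(t+t')$ on $(-L,\infty)$. Translating $t$ and $t'$ by $E\xi/2$ changes $L$ by a constant, which does not affect the claim. So we may assume that $E\xi=0$.

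Let $f(t)=\cos(\pi t/2L)$ on $[-L,L]$, and $f=0$ elsewhere. Since $f$ is even,
$$\iint\varrho(t+t')f(t)f(t')\,dt\,dt'=\|f\|^2-\tfrac12E\|f-f(\cdot-\xi)\|^2\ge\|f\|^2-\tfrac12s^2\|f'\|^2 .$$
As $\|f'\|=(\pi/2L)\|f\|$, this gives the lower bound.

For the upper bound, fix $\eta>0$ and put $L'=(1+\eta)L$. If $t,t'>-L$ and one of them exceeds $L'$, then $t+t'>\eta L$. By Schur's test, this part of the kernel has norm at most $P(\xi>\eta L)$, which is exponentially small in $L$.

It remains to bound the norm on $[-L',L']$. Let $\omega=\pi/(2(1+2\eta)L)$. On this interval, $\cos\omega t$ is bounded below by a positive constant depending only on $\eta$. For $|t|\le L'$, the quantity $\cos\omega(\xi-t)$ can be negative only if $|\xi|>\eta L$. Hence
$$\begin{aligned}\int_{-L'}^{L'}\varrho(t+t')\cos\omega t'\,dt'&\le E\cos\omega(\xi-t)+P(|\xi|>\eta L)\\&=\Big(1-\frac{s^2\omega^2}2\Big)\cos\omega t+O(L^{-3}).\end{aligned}$$
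Schur's test bounds the norm by $1-s^2\omega^2/2+O(L^{-3})$. We conclude by letting $\eta\to0$. ∎

Let us now prove Theorem 3. Let $\lambda=\lambda_c(1+\varepsilon)$, $m=m_\lambda$ and $h=\lambda Km$. We fix $\eta\in(0,1)$ and set
$$L_\varepsilon=\frac{\pi s}{\sqrt{8\varepsilon}},\qquad\delta_\pm=e^{-(1\pm\eta)L_\varepsilon}.$$
By Lemma 9, there is $c>0$ such that, for small $\varepsilon$,
$$\lambda\Lambda(\delta_-)\le1-c\varepsilon,\qquad\lambda\Lambda(\delta_+)\ge1+c\varepsilon. \tag{7}$$

Since $G_\lambda(m)\le0$, inequality (4) with $\delta=\delta_-$ gives $\|m\|\le C\sqrt{\delta_-}/\varepsilon$. Using $m\le1$ on $(0,\delta_-)$ and the Cauchy–Schwarz inequality beyond, we get
$$\int_0^\infty x^{-\alpha}m\le C\delta_-^{1-\alpha}+C\delta_-^{1/2-\alpha}\|m\|\le\frac C\varepsilon\,\delta_-^{1-\alpha}.$$

For the lower bound, we read the equation $m=\tanh h$ as a linear equation in which $\lambda$ is replaced by the state-dependent value $\lambda\tanh(h)/h$. This feedback has to bring the operator back to criticality, so $h$ cannot be small on too large a set.

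More precisely, suppose that $h(\delta_+)\le\varepsilon$. Since $h$ is nonincreasing, we then have $m\ge(1-\varepsilon^2)h$ on $(\delta_+,\infty)$. Schur's test with the positive function $m$ gives $\lambda\Lambda(\delta_+)\le(1-\varepsilon^2)^{-1}$, which contradicts (7) for small $\varepsilon$. Thus $m\ge\tanh\varepsilon$ on $(0,\delta_+]$, and
$$\int_0^\infty x^{-\alpha}m\ge\delta_+^{1-\alpha}\tanh\varepsilon .$$

Since $\ln\varepsilon=o(L_\varepsilon)$ and $\eta$ is arbitrary, the two bounds yield $\ln a(\lambda)\sim-(1-\alpha)L_\varepsilon$. This is Theorem 3. ∎

## 7. Proof of Theorem 2

We fix $\bar\lambda>\lambda$ and set $\bar\beta=\bar\lambda/N$. We work on the event $\{\beta_n\le\bar\beta\}$, which has high probability, and we write $\langle\cdot\rangle$ for $\langle\cdot\rangle_{\beta_n}$. We introduce the weighted magnetizations
$$U=\frac1N\sum_{i\le n}v_i\sigma_i,\qquad U_R=\frac1N\sum_{i\le RN}v_i\sigma_i .$$

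**Lemma 10.** *For $n$ large and $j\ne k$,*
$$\mathbb E\langle\sigma_j\sigma_k\rangle_{\bar\beta}\le C\min(1,v_j)\min(1,v_k).$$

*Proof.* By Lemma A.1, the left-hand side is at most the probability that $j$ and $k$ are connected in a graph where the edges $\{i,i'\}$ are open independently, with probabilities at most $2\bar\beta v_iv_{i'}$. By (2), we can fix $R$ so that $2\bar\beta\sum_{i>RN}v_i^2\le1/2$.

Suppose that $j$ and $k$ are outside the core $\{i\le RN\}$. Summing a geometric series, the expected number of open paths from $j$ to $k$ that avoid the core is at most $4\bar\beta v_jv_k$. Similarly, the expected number of open paths from $j$ that end at their first visit to the core is at most
$$4\bar\beta v_j\sum_{i\le RN}v_i\le Cv_j .$$
A self-avoiding path from $j$ to $k$ that meets the core contains two edge-disjoint paths of this kind, one from $j$ and one from $k$. The expected number of such pairs is at most $Cv_jv_k$.

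If only $j$ is outside the core, we keep the bound $Cv_j$. If both vertices are inside, we use the bound 1. The lemma follows because $v_i$ is bounded below in the core and bounded above outside it. ∎

We have $(\sum_iv_i)^2=\ell_n$ and, by (2), $\sum_iv_i^2=o(N^2)$. Lemma 10 and (2) therefore give
$$\mathbb E\langle S_n^2\rangle_{\bar\beta}\le Cn,\qquad\limsup_{n\to\infty}\mathbb E\big\langle(U-U_R)^2\big\rangle_{\bar\beta}\le CR^{2-4\alpha}. \tag{8}$$
By Griffiths' inequalities, these second moments only decrease when $\bar\beta$ is replaced by $\beta_n$. Since $|U_1|\le C$, both $\langle U^2\rangle$ and $\langle S_n^2\rangle/n$ are bounded in probability.

**Lemma 11.** *Let $u=\int_0^\infty x^{-\alpha}m_\lambda$. Then $\big\langle\big|\,|U|-u\big|\big\rangle\to0$ in probability.*

*Proof.* Let $\psi_R(x)=x^{-\alpha}\mathbf 1_{(0,R]}(x)$. The variable $U_R$ is bounded, and by dominated convergence $U_R-(\psi_R,\sigma^N)\to0$ uniformly in $\sigma$. For every $\lambda'>0$ and $k\in\{1,2\}$, Theorem 1 gives
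$$\langle U_R^{2k}\rangle_{\lambda'/N}\longrightarrow(\psi_R,m_{\lambda'})^{2k}\quad\text{in probability}.$$
The left-hand side is nonnegative and nondecreasing in $\lambda'$ by Griffiths' inequalities. The right-hand side is continuous in $\lambda'$ by Proposition 6. Comparing with values of $\lambda'$ on either side of $\lambda$ (only above, if $\lambda=0$), we get $\langle U_R^{2k}\rangle\to(\psi_R,m_\lambda)^{2k}$ in probability. Hence $|U_R|$ concentrates at $(\psi_R,m_\lambda)$. We let $R\to\infty$ and use (8). ∎

Let $h_i=\sum_jA_{ij}\sigma_j$. The conditional mean of $\sigma_i$ given the other spins is $\tanh(\beta_nh_i)$. We set
$$Y=\frac1{\sqrt n}\sum_{i\le n}\tanh(\beta_nh_i).$$

**Lemma 12.** *We have $\big\langle\big|\,|Y|-a(\lambda)\big|\big\rangle\to0$ in probability.*

*Proof.* Consider the odd function of the spins
$$D=Y-\frac{\beta_n}{\sqrt n}\sum_jw_j\sigma_j=Y-N\beta_n\sqrt{\ell_n/n}\;U .$$
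By Lemma 11, it is enough to prove that $\langle D^2\rangle\to0$ in probability.

By the mean value theorem, changing $\sigma_j$ from $-1$ to $1$ changes $D$ by
$$\frac{2\beta_n}{\sqrt n}\Big(d_j-w_j-\sum_iA_{ij}\tanh^2\zeta_{ij}\Big),\qquad\text{with }|\zeta_{ij}|\le\beta_nd_i .$$
Here $\tanh^2\zeta_{ij}\le C\min(1,d_i/N)$. Let $\eta\in(0,1)$. By Lemma B.1, with high probability, for all $j$ and all configurations, this change is at most
$$\frac{C(\eta w_j+\ln^2n)}{N\sqrt n}$$
in absolute value, with $C$ independent of $\eta$. Lemma A.2 then yields
$$\langle D^2\rangle\le C\eta^2\langle U^2\rangle+C\,\frac{\ln^4n}{N^2}\,\frac{\langle S_n^2\rangle}n .$$
The conclusion follows since $\eta$ is arbitrary. ∎

We finish with a conditional centering argument, in the spirit of [7, 8]. Fix $b\in\mathbb R$. For $t$ between $0$ and $b$, let
$$\Psi_t=\exp\Big(\mathrm it\frac{S_n}{\sqrt n}+\mathrm i(b-t)Y\Big),\qquad\phi(t)=\langle\Psi_t\rangle .$$
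Let $\Psi_t^{j,\pm}$ be the value of $\Psi_t$ when $\sigma_j$ is set to $\pm1$. Conditioning on the spins other than $\sigma_j$, we obtain
$$\begin{aligned}\phi'(t)&=\frac{\mathrm i}{\sqrt n}\sum_j\big\langle(\sigma_j-\tanh\beta_nh_j)\,\Psi_t\big\rangle\\&=\frac{\mathrm i}{\sqrt n}\sum_j\Big\langle(1-\tanh^2\beta_nh_j)\,\frac{\Psi_t^{j,+}-\Psi_t^{j,-}}2\Big\rangle .\end{aligned}$$
Flipping $\sigma_j$ changes $Y$ by at most $2\beta_nd_j/\sqrt n$. Hence, uniformly in $t$ and $\sigma$,
$$\frac{\Psi_t^{j,+}-\Psi_t^{j,-}}2=\frac{\mathrm it}{\sqrt n}\Psi_t+O\Big(\frac1n+\frac{\beta_nd_j}{\sqrt n}\Big).$$
Since $\tanh^2\beta_nh_j\le\min(1,\beta_nd_j)$, it follows that
$$\phi'(t)=-t\phi(t)+O\Big(\frac1{\sqrt n}+\frac{\beta_n}n\sum_jd_j\Big).$$
The error tends to zero in probability, because $\mathbb E\sum_jd_j\le\ell_n$ and $\beta_n\le\bar\lambda/N$. Integrating, we get $\phi(b)-e^{-b^2/2}\phi(0)\to0$ in probability.

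By the spin-flip symmetry, $\phi(0)=\langle\cos bY\rangle$. Lemma 12 now gives
$$\big\langle e^{\mathrm ibS_n/\sqrt n}\big\rangle\longrightarrow e^{-b^2/2}\cos\big(b\,a(\lambda)\big)\quad\text{in probability}.$$
The limit is the characteristic function of the announced mixture, whose distribution function is continuous. This proves Theorem 2. ∎

## Appendix A: General results on the Ising model and on positive kernels

For (i) and (ii) below, see Chapter 3 of [13]. For (iii), see Theorems 1.16 and 3.21 of [14].

**Lemma A.1.** *Consider the Ising model on a finite graph, with $\beta\ge0$ and no external field.*

*(i) (Griffiths) For any set $V$ of vertices, $\langle\prod_{i\in V}\sigma_i\rangle_\beta$ is nonnegative and nondecreasing in $\beta$.*

*(ii) (FKG) Two nondecreasing functions of the spins have a nonnegative covariance.*

*(iii) The correlation $\langle\sigma_j\sigma_k\rangle_\beta$ is at most the probability that $j$ and $k$ are connected in independent bond percolation with parameter $1-e^{-2\beta}$.*

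The next comparison goes back to Newman [16].

**Lemma A.2.** *Let $f$ be an odd function of the spins which changes by at most $2c_j$ when $\sigma_j$ is flipped. Then $\langle f^2\rangle_\beta\le\langle(\sum_jc_j\sigma_j)^2\rangle_\beta$.*

*Proof.* The functions $\sum_jc_j\sigma_j+f$ and $\sum_jc_j\sigma_j-f$ are nondecreasing and centered. We apply (ii) to them. ∎

**Lemma A.3** (Schur's test). *Let $k$ be a nonnegative symmetric kernel on an interval $J$. If a positive measurable function $f$ satisfies $\int_Jk(x,y)f(y)\,dy\le rf(x)$ on $J$, then the associated operator on $L^2(J)$ has norm at most $r$.*

*Proof.* Integrate against $k$ the inequality $2|\varphi(x)\varphi(y)|\le\varphi(x)^2f(y)/f(x)+\varphi(y)^2f(x)/f(y)$. ∎

**Lemma A.4.** *For real numbers $z_i$, not all zero, and $0\le t<1$,*
$$\mathbf E_0\exp\Big(\frac t2\,\frac{(\sum_iz_i\sigma_i)^2}{\sum_iz_i^2}\Big)\le(1-t)^{-1/2}.$$

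*Proof.* We may assume that $\sum_iz_i^2=1$. If $X$ is a standard Gaussian variable, the left-hand side equals $E\prod_i\cosh(\sqrt t\,z_iX)$, which is at most $Ee^{tX^2/2}$. ∎

## Appendix B: Some estimates on the degrees

**Lemma B.1.** *Let $\eta\in(0,1)$. With high probability, for all $j$,*
$$|d_j-w_j|\le\eta w_j+\ln^2n,\qquad\sum_iA_{ij}\min(1,d_i/N)\le\eta w_j+\ln^2n .$$

*Proof.* Let $b_i=\min(1,(2w_i+\ln^2n)/N)$ and $\delta>0$. By (a), the vertices $i\le\delta n$ carry a fraction at most $C\delta^{1-\alpha}$ of the total weight, and each single vertex carries a fraction $o(1)$. For $i>\delta n$, both $b_i$ and $w_iw_j/\ell_n$ tend to zero, uniformly in $i$ and $j$. Since $g(y)\le y$ and $g(y)\sim y$ at zero, we get, uniformly in $j$,
$$\mathbb E\,d_j=w_j(1+o(1)),\qquad\mathbb E\sum_iA_{ij}b_i=o(w_j).$$

The variables $d_j$ and $\sum_iA_{ij}b_i$ are sums of independent $[0,1]$-valued variables, with variance at most $w_j$. By Bernstein's inequality, each of them deviates from its mean by more than $\eta w_j/2+\ln^2n$ with probability at most $2e^{-c\ln^2n}$, where $c>0$ depends on $\eta$. We take a union bound over $j$. When the first estimate holds for all vertices, we have $\min(1,d_i/N)\le b_i$, and the second estimate follows. ∎
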